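\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\cond}{cond}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\erfc}{erfc}

\title{Random reaction-diffusion systems:\\ the collapse of Turing's diffusive threshold}
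\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Turing instability requires the ratio between the largest and the smallest diffusivity to exceed a threshold. Haas and Goldstein observed numerically, for random kinetics with at most six species, that this threshold decreases with the number $n$ of species, and left its behavior for growing $n$ open. We determine it for Gaussian Jacobians conditioned on stability. The threshold equals $1+\exp(-(\Lambda+o(1))\sqrt n)$ in probability, with an explicit constant $\Lambda>0$, and it suffices to change the diffusivity of any single species. This holds whenever self-regulation is weaker than May's stability bound requires. For stronger self-regulation the threshold stays away from one. The threshold for the loss of $D$-stability collapses on the same scale, which yields periodic orbits in the associated Lotka--Volterra systems.
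\end{abstract}

\tableofcontents

\section{Introduction}

Diffusion can destabilize a steady state that is stable in a well-mixed reactor \cite{Turing}, but only if the species diffuse at different rates. For two species, the required ratio of diffusivities is usually larger than molecules of similar size can provide, unless the kinetics is finely tuned \cite{PH}. Haas and Goldstein \cite{HG} asked whether this \emph{diffusive threshold} persists for many species. Following May \cite{May}, they drew the Jacobian at random and kept the stable samples. For $n\le6$ species they found that small thresholds become more likely as $n$ grows, and they posed as an open problem to understand how the threshold lowers with $n$. Sampling soon becomes impractical, since stable matrices are rare. Criteria for general $n$ in terms of principal submatrices \cite{SMM,VC} do not help either, since they work with very large ratios of diffusivities. Large random systems have been analyzed with dispersal rates or abundances chosen independently of the random interactions \cite{BG,GGRA}. The threshold, however, is a minimum over all choices.

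We solve the problem for May's Gaussian model $J=G-mI$, conditioned on stability. Here $G$ has independent $N(0,1/n)$ entries and $m\ge0$ is the strength of self-regulation. For $m<1$ we prove that the diffusive threshold is
\begin{equation}\label{eq:intro}
1+\exp\big(-(\Lambda_m+o(1))\sqrt n\big)
\end{equation}
in probability, with $\Lambda_m>0$ given by \eqref{eq:Lambda}. The case $m=0$ is the experiment of \cite{HG} with Gaussian instead of uniformly distributed entries. Equivalently, it describes a matrix drawn uniformly from the stable matrices in the Frobenius unit ball. To our knowledge, not even convergence of the threshold to one was known. We also show that a change of size $\exp(-c\sqrt n)$ in the time scale of one species destabilizes $J$, and that this produces periodic orbits.

The proof has three ingredients. The first is linear algebra: up to powers of $n$, the thresholds are governed by the resolvent of $J$. The second is potential theory. Conditioning on stability presses a positive fraction of the eigenvalues against the imaginary axis, as found by Armstrong, Serfaty and Zeitouni \cite{ASZ}, and the limiting distribution has recently been computed \cite{W1,W2,W3}. We need to count the eigenvalues on the much finer scale $n^{-1/2}$, and we prove a local law with logarithmic error for this purpose. The third ingredient is the real Schur decomposition \cite{Edelman}, which writes the columns of the resolvent in terms of products of independent factors. About $\sqrt n$ of these factors are significantly larger than one.

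Section~\ref{sec:setting} defines the thresholds, the model and the constants. Section~\ref{sec:linear} relates thresholds to resolvents, and Section~\ref{sec:schur} recalls the Schur parametrization. Section~\ref{sec:potential} locates the eigenvalues, and Section~\ref{sec:resolvent} estimates the resolvent. The main Theorem~\ref{thm:main} and its counterpart for oscillations are in Section~\ref{sec:main}. We discuss the mechanism in Section~\ref{sec:interpretation} and the remaining questions in Section~\ref{sec:conclusion}.

\section{Random reaction-diffusion systems}\label{sec:setting}

The linearization of a reaction-diffusion system at a homogeneous steady state reads
\[
\partial_t v=Jv+D\Delta v,\qquad v\in\R^n,
\]
where $J$ is the Jacobian of the kinetics and $D=\diag(d_1,\dots,d_n)$ has positive diagonal entries. A mode with wave number $k$ evolves by the matrix $J-k^2D$. We call a matrix \emph{stable} if its spectrum lies in the open left half-plane, and \emph{unstable} if its spectrum meets the open right half-plane. We write $\cond D=\max d_i/\min d_i$.

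\begin{definition}[Thresholds]
For a stable real matrix $J$, let
\begin{align*}
\theta_T(J)&=\inf\{\cond D:\ J-k^2D\text{ has a positive real eigenvalue for some }k>0\},\\
\theta_W(J)&=\inf\{\cond D:\ J-k^2D\text{ is unstable for some }k>0\},\\
\theta_H(J)&=\inf\{\cond D:\ DJ\text{ is unstable}\},
\end{align*}
where $D$ ranges over positive diagonal matrices and $\inf\emptyset=\infty$.
\end{definition}

The number $\theta_T$ is the diffusive threshold of \cite{HG}. The number $\theta_W\le\theta_T$ also admits wave instabilities. In $\theta_H$, the matrix $D$ represents time scales or steady-state concentrations. Since $DJ$ is always invertible, it can lose stability only through nonzero imaginary eigenvalues.

\paragraph{The model.} Fix $m\ge0$, and let $G$ be an $n\times n$ matrix with independent $N(0,1/n)$ entries. We write $\P_0$ for the law of $J=G-mI$, and
\[
\P=\P_0(\,\cdot\mid J\text{ is stable}).
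\]
An event holds \emph{with high probability} if its $\P$-probability tends to one as $n\to\infty$. May's condition for stability is $m>1$. Except in Proposition~\ref{prop:may}, we assume
\[
0\le m<1.
\]
Constants $c,C>0$ depend only on $m$ and may change from line to line, and $n$ is large. The symbol $\|\cdot\|$ denotes the Euclidean or the operator norm, and $\|\cdot\|_F$ the Frobenius norm.

\paragraph{The constants.} Let $\vartheta\in(0,\pi/2)$ solve the first of the following equations, and define $\rho_m$ by the second:
\begin{equation}\label{eq:rho}
m=\frac{(\pi+\vartheta)\cos\vartheta-\sin\vartheta}{\sqrt{\pi(\pi+\vartheta-\sin\vartheta\cos\vartheta)}},
\qquad
\rho_m=\frac{1-\cos\vartheta}{\sqrt{\pi(\pi+\vartheta-\sin\vartheta\cos\vartheta)}}.
\end{equation}
There is exactly one solution: in the first fraction, the numerator decreases from $\pi$ to $-1$, while the denominator increases from $\pi$.

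For $\eta>0$, let $\delta_\eta>0$ be a random variable with density proportional to
\begin{equation}\label{eq:delta}
\delta\,(\delta^2+4\eta^2)^{-1/2}\,e^{-\delta^2/2}.
\end{equation}
The density of $\delta_\eta^2$ is a decreasing function times the exponential density of mean $2$, so $\E\delta_\eta^2\le2$. For $\zeta\in\C$ with $\Im\zeta=\eta>0$, put
\begin{equation}\label{eq:Y}
\sigma_\pm=\sqrt{|\zeta|^2+\delta_\eta^2/4}\pm\delta_\eta/2,
\qquad
Y_\zeta=\log\Big(1+\frac{g_1^2}{\sigma_+^2}+\frac{g_2^2}{\sigma_-^2}\Big),
\end{equation}
where $g_1,g_2$ are standard Gaussians and $g_1,g_2,\delta_\eta$ are independent. Finally, let
\begin{equation}\label{eq:Lambda}
\gamma=\int_0^\infty\E Y_{i\eta}\,d\eta,
\qquad
\Lambda_m=\tfrac12\gamma\rho_m,
\qquad
\Lambda'_m=2^{1/4}\pi\rho_m.
\end{equation}

\begin{remark}\label{rem:gamma}
The constant $\gamma$ satisfies $\pi\sqrt{\pi/2}\le\gamma\le\pi\sqrt{2+2\sqrt2}$. The upper bound follows by integrating Jensen's inequality $\E Y_{i\eta}\le\log(1+2\eta^{-2}+2\eta^{-4})$. For the lower bound, let $\chi^2=g_1^2+g_2^2$. Concavity of the logarithm and $\sigma_+\sigma_-=\eta^2$ give
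\[
\E Y_{i\eta}\ge\tfrac12\E\log\big[(1+\chi^2\sigma_+^{-2})(1+\chi^2\sigma_-^{-2})\big]\ge\E\log(1+\chi^2\eta^{-2}),
\]
and the right side has integral $\pi\E\chi$. For $m=0$ we have $\tan\vartheta=\pi+\vartheta$ and $\rho_0\approx0.2134$, so $0.4<\Lambda_0<0.75$.
\end{remark}

\section{Linear algebra: thresholds and resolvents}\label{sec:linear}

In this section $J$ is any stable real $n\times n$ matrix. Let $R(z)=(zI-J)^{-1}$, and set
\[
K_T=\sup_{z>0}z\|R(z)\|,\qquad K=\sup_{\Re z\ge0}|z|\,\|R(z)\|.
\]
A small resolvent forces large thresholds.

\begin{lemma}\label{lem:lower}
We have $\theta_T\ge1+1/K_T$, and $\theta_W,\theta_H\ge1+1/K$.
\end{lemma}

\begin{proof}
Write $k^2D=\kappa(I+E)$ with $\kappa=k^2\min d_i$, so that $\|E\|=\cond D-1$. If $J-k^2D$ has an eigenvalue $s$ with $\Re s>0$, then $(s+\kappa)I-J+\kappa E$ is singular. Hence
\[
1\le\kappa\|E\|\,\|R(s+\kappa)\|\le|s+\kappa|\,\|R(s+\kappa)\|\,\|E\|.
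\]
This proves the bounds on $\theta_T$ and $\theta_W$. For $\theta_H$, normalize $\max d_i=1$ and write $D^{-1}=I+E$, where again $\|E\|=\cond D-1$. If $DJ$ has an eigenvalue $s$ with $\Re s>0$, then $sI-J+sE$ is singular, and $1\le|s|\,\|R(s)\|\,\|E\|$.
\end{proof}

Conversely, one large diagonal entry of the resolvent forces small thresholds. Let $D_i(d)$ be the identity matrix with its $i$-th diagonal entry replaced by $d$.

\begin{lemma}\label{lem:upper}
Assume $\|J\|\le n$. Let $\kappa=1/n$, and assume $L:=|\kappa R_{ii}(\kappa)|\ge28n^2$.
\begin{enumerate}
\item There is $d$ with $|d-1|=2/L$ such that $J-\kappa D_i(d)$ has a positive real eigenvalue.
\item There is $d$ with $|d-1|\le14n^2/L$ such that $D_i(d)J$ is unstable.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $F(z)=zR_{ii}(z)$ is holomorphic for $\Re z>0$, and
\begin{equation}\label{eq:rankone}
\det\big(zD_i(1+\varepsilon)-J\big)=\big(1+\varepsilon F(z)\big)\det(zI-J).
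\end{equation}
Take $z=\kappa$ and $\varepsilon=-2/F(\kappa)$. Then \eqref{eq:rankone} is negative. So the monic characteristic polynomial of $J-\kappa D_i(1+\varepsilon)$ is negative at $0$, and it has a positive root. This proves the first claim.

For the second claim, let $L'=L/(7n^2)\ge4$. Suppose that $F$ takes no real value of modulus at least $L'$ on $\Re z>0$. The map $w\mapsto2w/(1+w^2)$ sends the unit disc conformally onto the complement of $(-\infty,-1]\cup[1,\infty)$. Thus $F/L'=2f/(1+f^2)$ for a holomorphic function $f$ with $|f|<1$. From $|F(2n)|\le2$ we get $|f(2n)|\le1/2$. The hyperbolic distance between $\kappa$ and $2n$ in the half-plane is $\log(2n^2)$, so the Schwarz--Pick lemma yields
\[
7n^2=\frac{|F(\kappa)|}{L'}\le\frac{1+|f(\kappa)|}{1-|f(\kappa)|}\le2n^2\,\frac{1+|f(2n)|}{1-|f(2n)|}\le6n^2,
\]
a contradiction. Hence $F(z)=-1/\varepsilon$ for some $z$ with $\Re z>0$ and some real $\varepsilon$ with $|\varepsilon|\le1/L'$. By \eqref{eq:rankone}, $z$ is an eigenvalue of $D_i(d)J$ for $d=1/(1+\varepsilon)$, and $|d-1|\le2/L'$.
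\end{proof}

\section{Schur parametrization}\label{sec:schur}

We recall the joint law of the eigenvalues and of the Schur form. Define the weight
\begin{equation}\label{eq:omega}
\omega(z)=e^{-n|z+m|^2/2}\,\psi\big(\sqrt{2n}\,|\Im z|\big)^{1/2},
\qquad
\psi(t)=e^{t^2}\erfc t\in\Big[\frac{c}{1+t},\,1\Big].
\end{equation}
A monic real polynomial of degree $N$ with simple roots $\lambda_1,\dots,\lambda_N$ is described by its unordered real roots and its unordered roots in the upper half-plane. Let $M$ be the number of the latter. Let $\pi_N$ be the measure with density
\[
2^M\prod_{i<j}|\lambda_i-\lambda_j|\ \prod_{j=1}^N\omega(\lambda_j)\,\mathbf 1_{\{\Re\lambda_j<0\}}
\]
with respect to Lebesgue measure in these coordinates, summed over all $M$. We use the same weight \eqref{eq:omega} for every $N$.

\begin{theorem}[\cite{Edelman,LS}; see also {\cite[Sections 3--4]{BS}}]\label{thm:schur}
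Under $\P$ the following hold.
\begin{enumerate}
\item The law of the characteristic polynomial $p$ of $J$ is proportional to $\pi_n$.
\item Given the eigenvalues, $J$ has the law of $OTO^{\mathsf T}$, where $O$ is Haar orthogonal and $T$ is block upper triangular. The entries of $T$ above the diagonal blocks are $N(0,1/n)$. A real eigenvalue gives a $1\times1$ diagonal block. A pair $(\xi\pm i\eta)/\sqrt n$ with $\eta>0$ gives the diagonal block
\[
\frac1{\sqrt n}\begin{pmatrix}\xi&\beta_+\\-\beta_-&\xi\end{pmatrix},
\qquad
\beta_\pm=\sqrt{\eta^2+\delta_\eta^2/4}\pm\delta_\eta/2,
\]
with $\delta_\eta$ as in \eqref{eq:delta}. The matrix $O$, the diagonal blocks, and the entries above them are independent.
\end{enumerate}
\end{theorem}

The references treat $\P_0$, and the second part is Edelman's Jacobian of the real Schur decomposition, read as a conditional law. Stability depends only on the eigenvalues. Passing to $\P$ therefore inserts the indicator in $\pi_n$ and leaves the second part unchanged.

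We also need polynomial bounds on the norm and on the stability margin.

\begin{lemma}\label{lem:margin}
With high probability, $\|J\|_F\le n$ and all eigenvalues satisfy $\Re\lambda_j\le-n^{-3}$.
\end{lemma}

\begin{proof}
If all entries of $J+I$ have modulus less than $1/n$, then $J$ is stable. Hence $\P_0(J\text{ stable})\ge\exp(-Cn^2\log n)$. On the other hand, $\P_0(\|G\|_F>n/2)\le\exp(-cn^3)$. So the set $\mathcal S$ of stable $J$ with $\|G\|_F\le n/2$ has $\P(\mathcal S)\to1$. Translation by $-n^{-3}I$ multiplies the Gaussian density by $\exp(n^{-2}\operatorname{tr}G-n^{-4}/2)$. This is $1+o(1)$ uniformly on $\mathcal S$, because $|\operatorname{tr}G|\le n^{3/2}$ there. The translate $\mathcal S-n^{-3}I$ consists of stable matrices, so its $\P$-probability also tends to one. All its elements have the two stated properties.
\end{proof}

\section{Potential theory: eigenvalues at the imaginary axis}\label{sec:potential}

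\subsection{The equilibrium measure}

The next lemma describes the equilibrium measure of the half-plane problem posed in \cite{ASZ}. Explicit solutions appear in \cite{W1,W2,W3}, and we claim no novelty here. We give a direct verification of the properties that we use.

\begin{lemma}\label{lem:mu}
There is a compactly supported probability measure
\[
\mu=\pi^{-1}\mathbf 1_\Omega\,dx\,dy+\rho(y)\,dy\big|_{x=0}
\]
on $\{\Re z\le0\}$, symmetric under conjugation, with the following properties.
\begin{enumerate}
\item $0\le\rho\le\rho_m$, and $\rho(y)\to\rho_m$ as $y\to0$.
\item The potential $u(z)=\int\log|z-w|\,d\mu(w)$ is Lipschitz on $\C$.
\item For a suitable constant, $V(z)=|z+m|^2/2+\mathrm{const}$ satisfies $u\le V$ on $\{\Re z\le0\}$ and $u=V$ on $\supp\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: a conformal map.} With $\vartheta$ from \eqref{eq:rho}, set
\[
r=\Big(\frac{\pi}{\pi+\vartheta-\sin\vartheta\cos\vartheta}\Big)^{1/2},\qquad
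w_0=-2r\cos\vartheta,\qquad a=w_0-2r,\qquad b=w_0+2r.
\]
Then $a<0<b=2\pi\rho_m$. Let $Q(w)=\sqrt{(w-a)(w-b)}$ on $\C\setminus[a,b]$, with $Q(w)\sim w$ at infinity. On $[a,b]$ we take boundary values from above. Let $d\nu=ds/(\pi|Q(s)|)$ be the arcsine law on $[a,b]$, let $\ell(s)=\min(s,0)/2$, and define
\[
Z(w)=Q(w)\Big(1+\int\frac{\ell(s)}{w-s}\,d\nu(s)\Big).
\]
The substitution $s=w_0+2r\cos t$ gives
\[
\int\ell\,d\nu=-\frac r\pi\big(\sin\vartheta+(\pi-\vartheta)\cos\vartheta\big),
\qquad
\int(s-w_0)\,\ell\,d\nu=\frac{r^2}\pi\big(\pi-\vartheta+\sin\vartheta\cos\vartheta\big).
\]
These numbers equal $m+w_0$ and $2r^2-1$. Since $Q(w)=w-w_0-2r^2/w+O(w^{-2})$, we obtain
\begin{equation}\label{eq:Zinf}
Z(w)=w+m-1/w+O(w^{-2}).
\end{equation}
The identity $\int(w-s)^{-1}d\nu(s)=1/Q(w)$ allows us to write
\[
Z(w)=\ell(\Re w)+Q(w)\Big(1-\int\frac{\ell(\Re w)-\ell(s)}{w-s}\,d\nu(s)\Big).
\]
The integrand has modulus at most $1/2$. So $Z$ extends continuously to the closed upper half-plane, where $Z(w)-w$ is bounded. It is real on $\R\setminus(a,b)$, and
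\begin{equation}\label{eq:Zbd}
\Re Z(t)=\ell(t)\ \text{ for }a\le t\le b,\qquad\Im Z(t)>0\ \text{ for }a<t<b.
\end{equation}
Next, we have $\partial_w\frac{Q(w)}{(w-s)|Q(s)|}=\frac1{Q(w)}\partial_s\frac{|Q(s)|}{w-s}$ and $\frac1\pi\int_a^b\frac{|Q(s)|}{w-s}ds=w-w_0-Q(w)$. Integration by parts then gives
\[
Z'(w)=1+\frac1{\pi Q(w)}\int_a^b\big(1-\ell'(s)\big)\frac{|Q(s)|}{w-s}\,ds.
\]
In particular $Z'\ge1$ on $\R\setminus[a,b]$, and so $\Re Z$ is nondecreasing on $\R$. For $t>0$, the bounded harmonic function $\Re(Z(w+t)-Z(w))$ has nonnegative boundary values. Thus $\Re Z'\ge0$ for $\Im w>0$. The inequality is strict, by \eqref{eq:Zinf} and the minimum principle. Integrating along segments, we get
\begin{equation}\label{eq:mono}
\Re\big[(Z(w_1)-Z(w_2))\overline{(w_1-w_2)}\big]\ge0\qquad(\Im w_1,\Im w_2\ge0),
\end{equation}
with strict inequality for distinct points of the open upper half-plane.

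\emph{Step 2: its inverse.} For $x\in\R$ and $s>0$, there is exactly one $t$ with $\Re Z(t+is)=x$. By \eqref{eq:mono}, $\Im Z$ increases strictly with $s$ along this curve, and it tends to infinity. Hence $Z$ maps the upper half-plane conformally onto a set $\{x+iy:\ y>H(x)\}$, with $H\ge0$. For $x\ne0$ the equation $\Re Z(t)=x$ has a unique real solution $t(x)$, and $H(x)=\Im Z(t(x))$. By \eqref{eq:Zbd}, we have $t(x)=2x$ and $H(x)>0$ for $a/2<x<0$. For all other $x\ne0$ we have $H(x)=0$. Since the image is open, $H(0)\ge H(0-)=\Im Z(0)>0$. Put
\[
\Omega=\{x+iy:\ a/2<x<0,\ |y|\le H(x)\}.
\]
Define $W=Z^{-1}$ for $y>H(x)$, and $W=t(x)$ for $x\neq0$, $0\le y\le H(x)$. Extend it by $W(\bar z)=\overline{W(z)}$. The function $W$ is continuous off the imaginary axis and equals $2x$ on $\Omega$. By reflection, it is holomorphic outside $\overline\Omega\cup i[-H(0),H(0)]$.

For $x\ne0$ and $y>0$ we have $z=Z(W(z))-i\alpha(z)$, where $\alpha\ge0$ and $\alpha\Im W=0$. Together with \eqref{eq:mono}, this gives
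\[
\Re\big[(z_1-z_2)\overline{(W(z_1)-W(z_2))}\big]\ge\alpha(z_1)\Im W(z_2)+\alpha(z_2)\Im W(z_1)\ge0.
\]
So $\Re W$ is nondecreasing in $x$. Let $0<y\le H(0)$. Any limit point $w$ of $W(x+iy)$ as $x\to0$ is either $0$ or a real solution of $Z(w)=iy$, and hence lies in $[0,b]$. The one-sided limits therefore exist, and
\[
0\le W_-(y)\le W_+(y)\le b.
\]
For $y<H(0-)$ we have $W_-(y)=0$. Moreover $Z(W_+(y))=iy$, and $b$ is the only zero of $Z$ in $[0,b]$. Thus $W_+(y)\to b$ as $y\to0$.

\emph{Step 3: the measure.} Let $\mu=\pi^{-1}\bar\partial W$ in the sense of distributions. Since $W$ is continuous across the analytic arcs $y=\pm H(x)$, these carry no mass. So $\mu$ has the stated form, with $\rho=(W_+-W_-)/(2\pi)$, and the first claim holds. By \eqref{eq:Zinf}, the bounded function $W(z)-z+m$ equals $1/z+O(z^{-2})$ at infinity. By Liouville's theorem it is the Cauchy transform $u_x-iu_y$ of $\mu$. Hence $\mu$ has mass one and $u$ is Lipschitz. Off the imaginary axis,
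\[
\nabla(V-u)=(2x-\Re W,\ \Im W).
\]
Choose the constant so that $V(0)=u(0)$. The gradient vanishes in $\Omega$, so $V=u$ on $\overline\Omega$. Also $V=u$ on $i[-H(0),H(0)]$, since $W_\pm$ are real. For real $x<a/2$, the bound $Z'\ge1$ gives $W(x)\ge2x$, and so $V\ge u$ on the negative real axis. Finally, $V-u$ is nondecreasing in $|y|$. This proves the third claim.
\end{proof}

\subsection{A local law}

We show that the eigenvalues follow $\mu$ down to very small scales. The proof combines two ideas from the theory of Coulomb gases: bounds on weighted Lagrange polynomials, as in Ameur and Romero \cite{AR}, and a maximum principle for the potential, as in Rota Nodari and Serfaty \cite{RS} and Thoma \cite{Thoma}. Since $J$ is real, we move two eigenvalues at a time.

\begin{proposition}\label{prop:local}
With high probability, the following holds simultaneously for all $\varphi\in C_c^2(\C)$:
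\begin{equation}\label{eq:local}
\Big|\sum_{j=1}^n\varphi(\lambda_j)-n\int\varphi\,d\mu\Big|\le C\log n\,\|\Delta\varphi\|_{L^1}+n^{-2}\|\Delta\varphi\|_{L^\infty}.
\end{equation}
\end{proposition}

\begin{proof}
Multiplying $\omega$ by a constant, we may assume $\omega=e^{-nV}\psi^{1/2}$. In particular, $\omega\le e^{-nu}$ on the left half-plane. For a polynomial $f$ of degree at most $n$, let
\[
[f]=\sup_{z\in\C}|f(z)|e^{-nu(z)}.
\]
The function $\log|f|-nu$ is subharmonic off $\supp\mu$ and bounded above at infinity, so the supremum is attained on $\supp\mu$. Since $u$ is Lipschitz, Cauchy's estimates on circles of radius $1/n$ give
\begin{equation}\label{eq:cauchy}
|f'|\le Cn[f]e^{nu},\qquad|f''|\le Cn^2[f]e^{nu}.
\end{equation}

\emph{Step 1: removing a quadratic factor.} Consider the factorizations $p=qs$ with $q(z)=(z-\lambda)(z-\lambda')$ real. There are at most $n^2$ of them. The Vandermonde product factorizes, so for every measurable $\Phi\ge0$,
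\begin{equation}\label{eq:campbell}
\int\sum_{p=qs}\Phi(q,s)\,d\pi_n(p)=\iint\Phi(q,s)\,|s(\lambda)s(\lambda')|\,d\pi_2(q)\,d\pi_{n-2}(s).
\end{equation}
Let $A(s)=\int|s(\lambda)s(\lambda')|\,d\pi_2(q)$. The choice $\Phi=1$ shows that $\int A\,d\pi_{n-2}$ is at most $n^2$ times the total mass of $\pi_n$. Call a factorization \emph{bad} if $|\lambda|,|\lambda'|\le n$ and
\begin{equation}\label{eq:bad}
|\lambda-\lambda'|\,|s(\lambda)s(\lambda')|\,\omega(\lambda)\omega(\lambda')<n^{-5}A(s).
\end{equation}
The roots of a bad factor range over a set of Lebesgue measure at most $Cn^2$. By \eqref{eq:campbell}, the expected number of bad factorizations is at most $Cn^2\cdot n^{-5}\cdot n^2=C/n$. From now on we assume that there is none, and that all $|\lambda_j|\le n$. By Lemma~\ref{lem:margin} this holds with high probability.

\emph{Step 2: the derivative at a root.} Given $s$, choose $z_0\in\supp\mu$ with $\Im z_0\ge0$ at which $[s]$ is attained. Consider the quarter disc
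\[
|z-z_0|<c/n,\qquad\Re z<\Re z_0,\qquad\Im z>\Im z_0.
\]
There we have $|s(z)|\ge\frac12[s]e^{nu(z_0)}$ by \eqref{eq:cauchy}. We also have $\omega(z)^2\ge cn^{-1/2}e^{-2nu(z_0)}$, by \eqref{eq:omega} and $V(z_0)=u(z_0)$. Integrating over the pairs $(\lambda,\lambda')=(z,\bar z)$ gives
\[
A(s)\ge cn^{-7/2}[s]^2\ge n^{-4}[s]^2.
\]
Now $p'(\lambda)=(\lambda-\lambda')s(\lambda)$, $|s(\lambda')|\omega(\lambda')\le[s]$, and $[p]\le4n^2[s]$. Since \eqref{eq:bad} fails, it follows that
\[
|p'(\lambda)|e^{-nu(\lambda)}\ge n^{-9}[s]\ge n^{-12}[p].
\]
Put $U=\log|p|-nu$. Taylor's formula and \eqref{eq:cauchy} yield
\begin{equation}\label{eq:circle}
U(z)\ge\log[p]-28\log n\qquad\text{for }|z-\lambda|=n^{-15}.
\end{equation}
This applies to every eigenvalue $\lambda$ that belongs to a real quadratic factor. The only possible exception is a real eigenvalue $\lambda_*$, when it is the only real one.

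\emph{Step 3: the minimum principle.} If there is no exception, let $\widetilde U=U$. Otherwise pick another eigenvalue $\lambda_{**}$, and let
\[
\widetilde U(z)=U(z)-\log|z-\lambda_*|+\log|z-\lambda_{**}|.
\]
Remove from $\C$ the open discs of radius $n^{-15}$ around the nonexceptional eigenvalues. In the remaining set, $\widetilde U$ is continuous and superharmonic, and it tends to $0$ at infinity. On the boundary, $\widetilde U\ge\log[p]-C\log n$ by \eqref{eq:circle}. Infinity is a removable singularity for bounded superharmonic functions, so this bound holds in the whole set. Letting $z\to\infty$ gives $\log[p]\le C\log n$. We also have $[p]\ge1$ and $U\le\log[p]$. Therefore
\[
|U(z)|\le C\log n\qquad\text{whenever }\min_j|z-\lambda_j|\ge n^{-15}.
\]
The remaining set has area at most $\pi n^{-29}$. The bound $|U|\le\sum_j|\log|z-\lambda_j||+n|u|$ shows that the integral of $|U|$ over it is less than $n^{-2}$. Since the left side of \eqref{eq:local} equals $\frac1{2\pi}|\int U\Delta\varphi|$, the proof is complete.
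\end{proof}

We call a spectrum \emph{regular} if it satisfies \eqref{eq:local} and $\Re\lambda_j\le-n^{-3}$ for all $j$. The spectrum of $J$ is regular with high probability. We introduce
\[
\zeta_j(z)=\sqrt n\,(\lambda_j-z),\qquad h(\zeta)=\log\big(1+\sqrt2\,|\zeta|^{-2}\big).
\]

\begin{corollary}\label{cor:sums}
Along every sequence of regular spectra, the following hold.
\begin{enumerate}
\item For $\Re z\ge0$ we have $\max_jh(\zeta_j(z))\le C\log n$ and $\sum_jh(\zeta_j(z))\le C\sqrt n$. For $0<\varepsilon<1/2$, the terms with $|\zeta_j(z)|\notin[\varepsilon,1/\varepsilon]$ contribute at most $C\varepsilon\log(1/\varepsilon)\sqrt n+C\log^2n$.
\item For $z=0$ and for $z=1/n$, the counting measure of the points $\zeta_j(z)$, divided by $\sqrt n$, converges vaguely to $\rho_m$ times Lebesgue measure on $i\R$.
\item Uniformly in $z\in i\R$, we have $\sum_jh(\zeta_j(z))\le(2\Lambda_m'+o(1))\sqrt n$.
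\end{enumerate}
\end{corollary}

\begin{proof}
The $\mu$-measure of a disc is at most $C$ times its radius. Applying \eqref{eq:local} to rescaled bump functions gives
\[
\#\{j:\ |\zeta_j(z)|\le t\}\le Ct\sqrt n\qquad\text{for }t\ge n^{-1/2}\log n.
\]
For $\Re z\ge0$ we have $|\zeta_j(z)|\ge n^{-5/2}$, so each term is $O(\log n)$. The points with $|\zeta_j|\le n^{-1/2}\log n$ thus contribute $O(\log^2n)$. Summing over dyadic annuli proves the first claim.

For fixed $\varphi\in C_c^2(\C)$, apply \eqref{eq:local} to $\varphi(\sqrt n(\cdot-z))$. The absolutely continuous part of $\mu$ contributes $O(1)$. Hence, uniformly in $z$,
\[
\sum_j\varphi(\zeta_j(z))=\sqrt n\int_\R\varphi\big(it-\sqrt n\Re z\big)\,\rho\big(\Im z+t/\sqrt n\big)\,dt+O(\log n).
\]
The second claim follows from $\rho(y)\to\rho_m$. For the third, choose $0\le\varphi\le h$ with $\varphi=h$ on $\varepsilon\le|\zeta|\le1/\varepsilon$. Then use $\rho\le\rho_m$, the first claim, and $\int_\R h(it)\,dt=2^{5/4}\pi$.
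\end{proof}

\section{Non-normality: growth of the resolvent}\label{sec:resolvent}

Back substitution in a Gaussian triangular matrix produces a product of independent factors. This device has been used for condition numbers by Viswanath and Trefethen \cite{VT}, and for eigenvector overlaps by Chalker and Mehlig \cite{CM} and by Bourgade and Dubach \cite{BD}. We combine it with Corollary~\ref{cor:sums}.

\begin{proposition}\label{prop:resolvent}
For every $\varepsilon>0$, with high probability,
\[
K_T\le e^{(\Lambda_m+\varepsilon)\sqrt n},\qquad
K\le e^{(\Lambda_m'+\varepsilon)\sqrt n},\qquad
\min_i|R_{ii}(1/n)|\ge e^{(\Lambda_m-\varepsilon)\sqrt n}.
\]
\end{proposition}

\begin{proof}
We condition on an arbitrary sequence of regular spectra and write $J=OTO^{\mathsf T}$ as in Theorem~\ref{thm:schur}. All probabilities and expectations below are conditional. By Lemma~\ref{lem:margin}, it suffices to show that, with probability tending to one, either $\|T\|_F>n$ or the three bounds hold. Let $B_1,B_2,\dots$ be the diagonal blocks of $T$. If $\|T\|_F\le n$, Cramer's rule and the stability margin give
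\begin{equation}\label{eq:blocks}
\|zI-B_j\|\le3n,\qquad\|(zI-B_j)^{-1}\|\le n^8\qquad(\Re z\ge0,\ |z|\le2n).
\end{equation}

\emph{Step 1: back substitution.} Fix $z$ with $\Re z\ge0$. Let $v$ be a column of $(zI-T)^{-1}$ whose index lies in block $l$, and split $v$ into blocks $v_j$. Then $v_j=0$ for $j>l$, the block $v_l$ is a column of $(zI-B_l)^{-1}$, and
\begin{equation}\label{eq:back}
v_j=(zI-B_j)^{-1}\sum_{i>j}T_{ji}v_i\qquad(j<l).
\end{equation}
Put $S_j=\sum_{i\ge j}\|v_i\|^2$. Given the diagonal blocks and the rows below block $j$, the sum in \eqref{eq:back} has independent centered coordinates of variance $S_{j+1}/n$. The conditional mean of $S_j/S_{j+1}$ is therefore $1+n^{-1}\|(zI-B_j)^{-1}\|_F^2$.

Let $B_j$ be a $2\times2$ block, and let $\zeta,\zeta'$ be the eigenvalues of $\sqrt n(B_j-zI)$. This matrix has squared Frobenius norm $|\zeta|^2+|\zeta'|^2+\delta_\eta^2$. Hence
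\[
1+n^{-1}\E\|(zI-B_j)^{-1}\|_F^2=1+\frac{|\zeta|^2+|\zeta'|^2+\E\delta_\eta^2}{|\zeta\zeta'|^2}\le e^{h(\zeta)+h(\zeta')}.
\]
For a $1\times1$ block, the left side is $1+|\zeta|^{-2}\le e^{h(\zeta)}$. In both cases we denote the upper bound by $e^{h_j}$. By independence of the blocks,
\begin{equation}\label{eq:annealed}
\E\big(\|v\|^2/\|v_l\|^2\big)\le\exp\sum_{i=1}^nh(\zeta_i(z)).
\end{equation}

For real $z\ge0$, the sum in \eqref{eq:back} equals $(S_{j+1}/n)^{1/2}g_j$. The $g_j$ are independent standard Gaussian vectors, independent of the diagonal blocks. Thus
\begin{equation}\label{eq:product}
\log\big(\|v\|^2/\|v_l\|^2\big)=\sum_{j<l}Y_j(z),\qquad Y_j(z)=\log\big(1+n^{-1}\|(zI-B_j)^{-1}g_j\|^2\big).
\end{equation}
We define $Y_j(z)$ for $j\ge l$ by the same formula, with fresh Gaussian vectors. The $Y_j(z)$ are independent and nonnegative, and $\E e^{Y_j}\le e^{h_j}$.

For a $2\times2$ block, the singular values of $\sqrt n(B_j-zI)$ have product $|\zeta|^2$ and sum of squares $2|\zeta|^2+\delta_\eta^2$. They are the numbers $\sigma_\pm$ in \eqref{eq:Y}. So $Y_j(z)$ has the law of $Y_\zeta$, where $\zeta$ is the eigenvalue with $\Im\zeta>0$. As $z\ge0$ increases, $\Im\zeta$ stays fixed while $|\zeta|$ and $\sigma_\pm$ increase. Consequently $Y_j(z)$ is stochastically dominated by $Y_j(0)$. The same is clear for $1\times1$ blocks.

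\emph{Step 2: the mean.} Let $z=0$ or $z=1/n$. We claim that
\begin{equation}\label{eq:mean}
\sum_j\E Y_j(z)=(2\Lambda_m+o(1))\sqrt n.
\end{equation}
Fix a small $\alpha>0$. Since $\E Y_j\le h_j$, the first part of Corollary~\ref{cor:sums} bounds the contribution from outside the annulus $\alpha\le|\zeta|\le1/\alpha$ by $(C\alpha\log(1/\alpha)+o(1))\sqrt n$. The part of the annulus with $|\Im\zeta|\le\alpha/2$ is compact and disjoint from $i\R$. By the second part of the corollary it contains $o(\sqrt n)$ points, each with a bounded contribution. On the part with $\Im\zeta\ge\alpha/2$, the function $\zeta\mapsto\E Y_\zeta$ is continuous. By vague convergence, this part contributes
\[
\Big(\rho_m\int_\alpha^{1/\alpha}\E Y_{i\eta}\,d\eta+o(1)\Big)\sqrt n.
\]
Letting $\alpha\to0$ proves \eqref{eq:mean}.

\emph{Step 3: concentration.} Keep the same $z$, and let $t=n^{-1/4}$. We have
\[
\E\big[Y_j^2e^{tY_j}\big]\le Ch_j\log n.
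\]
For $h_j\le1$, this follows from $y^2e^{y/2}\le C(e^y-1)$ for $y\ge0$. For $1<h_j\le C\log n$, it follows from the tail bound $\P(Y_j>h_j+s)\le e^{-s}$. Now use $e^{\pm ty}\le1\pm ty+t^2y^2e^{ty}$ and $\sum h_j\le C\sqrt n$ to get
\[
\log\E\exp\Big(\pm t\sum_j(Y_j-\E Y_j)\Big)\le C\log n.
\]
Markov's inequality yields
\begin{equation}\label{eq:conc}
\P\Big(\Big|\sum_j(Y_j-\E Y_j)\Big|>n^{1/3}\Big)\le n^Ce^{-n^{1/12}}.
\end{equation}
Both \eqref{eq:mean} and \eqref{eq:conc} remain true if one block is omitted.

\emph{Step 4: the upper bounds.} Assume $\|T\|_F\le n$. For fixed $z\in[0,2n]$, combine \eqref{eq:blocks}, \eqref{eq:product}, stochastic domination, \eqref{eq:mean} and \eqref{eq:conc} over the $n$ columns. This gives
\[
\|R(z)\|\le e^{(\Lambda_m+\varepsilon/2)\sqrt n}.
\]
For fixed $z\in i[-2n,2n]$, combine \eqref{eq:blocks}, \eqref{eq:annealed}, the third part of Corollary~\ref{cor:sums} and Markov's inequality. This gives
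\[
\|R(z)\|\le e^{(\Lambda'_m+\varepsilon/2)\sqrt n}.
\]
In both cases the exceptional probability is smaller than every power of $1/n$, uniformly in $z$.

To treat all $z$ at once, cut the two segments into pieces of length $n^{-4}$. On each piece, $|p(z)|$ varies by at most a factor $(1+1/n)^n\le e$, because the eigenvalues are at distance at least $n^{-3}$. The entries of $p(z)R(z)$ are polynomials of degree less than $n$. For such a polynomial $f$, the Markov brothers' inequality gives $\max|f'|\le2n^6\max|f|$ on each piece. So $\max|f|$ is at most twice its maximum over a grid of spacing $n^{-6}/4$. A union bound over $O(n^7)$ grid points shows that the two estimates hold on the entire segments, up to a factor $Cn$. For $|z|\ge2n$ we have $|z|\,\|R(z)\|\le2$. This proves the bound on $K_T$. The bound on $K$ follows from the maximum principle for $zR(z)$ in the right half-plane.

\emph{Step 5: the diagonal entries.} Assume again $\|T\|_F\le n$, and let $X=(n^{-1}I-T)^{-1}$. By \eqref{eq:blocks} and \eqref{eq:product}--\eqref{eq:conc}, with probability tending to one the last column of $X$ has an entry of modulus at least $2e^{(\Lambda_m-\varepsilon/2)\sqrt n}$. We may assume $\varepsilon<\Lambda_m$. Then this entry lies outside the diagonal blocks, by \eqref{eq:blocks}, and the transposed entry is zero. So $(X+X^{\mathsf T})/2$ has an eigenvalue $\tau$ with
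\[
|\tau|\ge e^{(\Lambda_m-\varepsilon/2)\sqrt n}.
\]
Given $T$, the entry $R_{ii}(1/n)$ has the law of $g^{\mathsf T}Xg/\|g\|^2$, with $g$ standard Gaussian in $\R^n$. In an eigenbasis of the symmetric part, $g^{\mathsf T}Xg$ is $\tau$ times a squared standard Gaussian, plus an independent term. A squared standard Gaussian lies in a given interval of length $2n^{-4}$ with probability at most $Cn^{-2}$. Also $\P(\|g\|^2>n^4)\le n^{-3}$. Hence $|R_{ii}(1/n)|\ge n^{-8}|\tau|$, except with probability $O(n^{-2})$. A union bound over $i$ completes the proof.
\end{proof}

\section{Instabilities: Turing patterns and periodic orbits}\label{sec:main}

We can now determine the diffusive threshold.

\begin{theorem}[Diffusive threshold]\label{thm:main}
Let $0\le m<1$, and let $J=G-mI$ be conditioned on stability. Then
\[
\frac{\log(\theta_T(J)-1)}{\sqrt n}\longrightarrow-\Lambda_m\qquad\text{in probability}.
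\]
Moreover, for every $\varepsilon>0$ the following holds with high probability. For each species $i$ there is $d$ with $|d-1|\le e^{-(\Lambda_m-\varepsilon)\sqrt n}$ such that $J-k^2D_i(d)$ has a positive real eigenvalue at $k=n^{-1/2}$.
\end{theorem}

\begin{proof}
We may assume $\varepsilon<\Lambda_m$. Work on the events of Lemma~\ref{lem:margin} and of Proposition~\ref{prop:resolvent}, the latter with $\varepsilon/2$. Lemma~\ref{lem:lower} gives $\theta_T-1\ge e^{-(\Lambda_m+\varepsilon)\sqrt n}$. For every $i$, Lemma~\ref{lem:upper} applies with $L\ge n^{-1}e^{(\Lambda_m-\varepsilon/2)\sqrt n}$. Its first part provides $d$, and
\[
\theta_T-1\le\cond D_i(d)-1\le4/L\le e^{-(\Lambda_m-\varepsilon)\sqrt n}.\qedhere
\]
\end{proof}

The other two thresholds collapse on the same scale.

\begin{theorem}[Waves and time scales]\label{thm:hopf}
Let $0\le m<1$ and $\varepsilon>0$. With high probability, both $\theta=\theta_W(J)$ and $\theta=\theta_H(J)$ satisfy
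\[
e^{-(\Lambda'_m+\varepsilon)\sqrt n}\le\theta-1\le e^{-(\Lambda_m-\varepsilon)\sqrt n}.
\]
Moreover, for each $i$ there is $d$ with $|d-1|\le e^{-(\Lambda_m-\varepsilon)\sqrt n}$ such that $D_i(d)J$ is unstable.
\end{theorem}

\begin{proof}
We use the same events as before. The lower bounds follow from Lemma~\ref{lem:lower} and the bound on $K$. The upper bounds follow from $\theta_W\le\theta_T$ and from the second part of Lemma~\ref{lem:upper}.
\end{proof}

Theorem~\ref{thm:hopf} has a nonlinear consequence. Vassena \cite{Vassena} showed that a change of inertia under positive diagonal scaling gives periodic orbits in mass action systems, by varying the steady state and applying the following result. We use his argument.

\begin{theorem}[Fiedler {\cite[Theorem 4.7]{Fiedler}}; see {\cite[Theorem 5.1]{Vassena}}]\label{thm:fiedler}
Let $\dot x=f(x,t)$ be analytic in $x\in\R^n$ and in a parameter $t$ from a compact interval. Consider an analytic branch of steady states over this interval, with invertible Jacobians. If the Jacobians at the two endpoints are hyperbolic and have different numbers of eigenvalues with positive real part, then the system has a nonstationary periodic orbit for some $t$ in the interval.
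\end{theorem}

\begin{corollary}\label{cor:LV}
Let $0\le m<1$ and $\varepsilon>0$. Consider the Lotka--Volterra systems
\[
\dot x=\diag(x)\,J(x-\bar x),\qquad\bar x=(t,1,\dots,1).
\]
For $t=1$ the steady state $\bar x$ is linearly stable. With high probability, there is $t$ with $|t-1|\le e^{-(\Lambda_m-\varepsilon)\sqrt n}$ for which the system has a positive nonstationary periodic orbit.
\end{corollary}

\begin{proof}
In logarithmic coordinates on the positive orthant, the system is analytic on $\R^n$. Its Jacobian at the steady state is similar to $D_1(t)J$, which is invertible for all $t>0$. This matrix is stable at $t=1$, and unstable at the value $t=d$ from Theorem~\ref{thm:hopf}. The product of all pairwise sums of its eigenvalues is a polynomial in $t$ that does not vanish at $t=1$. So imaginary eigenvalues occur for only finitely many $t$. Moving $d$ slightly towards $1$ makes $D_1(d)J$ hyperbolic and keeps it unstable. Theorem~\ref{thm:fiedler} then applies on the interval between $1$ and $d$.
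\end{proof}

\begin{remark}[Uniformly random stable matrices]
Stability and the three thresholds are unchanged when $J$ is multiplied by a positive number. For $m=0$, the results therefore hold for every law on $\R^{n\times n}\setminus\{0\}$ that is invariant under rotations of $\R^{n^2}$. In particular, they describe all but a vanishing fraction, by volume, of the stable matrices in the Frobenius unit ball.
\end{remark}

The collapse stops at May's bound.

\begin{proposition}\label{prop:may}
For $m>1$ there is $c>0$ such that $\theta_T,\theta_W,\theta_H\ge1+c$ with high probability.
\end{proposition}

\begin{proof}
By a theorem of Bai and Yin \cite{BY}, for each fixed $j$ we have $\|G^j\|\le j+2$ with $\P_0$-probability tending to one. Choose $N$ with $N+2\le m^N/2$, and assume these bounds for $j\le N$. For $|w|\ge m$,
\[
(wI-G)^{-1}=\big(I-w^{-N}G^N\big)^{-1}\sum_{j=0}^{N-1}w^{-j-1}G^j
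\]
exists and has norm at most $C/|w|$. If $\Re z\ge0$, then $w=z+m$ satisfies $|w|\ge\max(m,|z|)$. So $J$ is stable and $K\le C$, with probability tending to one under $\P_0$ and hence under $\P$. Lemma~\ref{lem:lower} concludes the proof.
\end{proof}

\section{Interpretation: stability and fine-tuning}\label{sec:interpretation}

A small stability margin does not by itself explain \eqref{eq:intro}. If $J$ is normal and stable, then $J+J^{\mathsf T}$ is negative definite and all three thresholds are infinite, however small the margin is; compare \cite{NCM}. Moreover, the margin in our model is at least $n^{-3}$ by Lemma~\ref{lem:margin}, which is far larger than $\theta_T-1$.

The proof points to a different mechanism. Under the conditioning, about $\sqrt n$ eigenvalues lie within distance $n^{-1/2}$ of the origin. The couplings between the corresponding Schur vectors are not affected by the conditioning, and they also have size $n^{-1/2}$. These slow modes thus form a feedforward cascade, in which each stage amplifies a perturbation by roughly a constant factor. A change in one diffusivity feeds a small part of the output back to the input. Instability sets in when this part is comparable to the inverse of the total gain $\exp(\Lambda_m\sqrt n)$.

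For few species, nearly equal diffusivities suffice only when the kinetics is tuned close to a degenerate zero eigenvalue \cite{PH}. For many species with weak self-regulation, the requirement of stability performs this tuning by itself. For $m>1$ stability is typical, no eigenvalues are pressed against the axis, and a threshold remains.

\section{Conclusion}\label{sec:conclusion}

For a stable Gaussian Jacobian with self-regulation $0\le m<1$, Turing's diffusive threshold is $1+\exp(-(\Lambda_m+o(1))\sqrt n)$. In particular, the fraction of stable Jacobians that admit a Turing instability with diffusivity ratio below any fixed number larger than one tends to one. Two distinct diffusivities already attain the optimal exponent. A comparably small change of one steady-state concentration produces periodic orbits in the associated Lotka--Volterra system. Three questions are not answered here.

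\paragraph{Other distributions.} The proof uses the Gaussian structure through Theorem~\ref{thm:schur}. It does not cover the bounded entries sampled in \cite{HG}, nor sparse networks. For bounded entries the trace already forces most eigenvalues towards the imaginary axis, so we expect a similar collapse.

\paragraph{Sharp constants for oscillations.} Theorem~\ref{thm:hopf} identifies the order $\sqrt n$ of $\log(\theta_W-1)$ and $\log(\theta_H-1)$, but not the constants. At nonreal $z$, the recursion \eqref{eq:back} couples the real and imaginary parts of $v$, and its factors are no longer independent. The critical case $m=1$ is also open.

\paragraph{Nonlinear behavior.} Theorem~\ref{thm:main} concerns linear instability, and Corollary~\ref{cor:LV} concerns the existence of periodic orbits. The amplitude and the stability of the resulting patterns and oscillations depend on the nonlinear terms and require a separate analysis.

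\end{document}
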